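\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\dG}{\check G}\newcommand{\dB}{\check B}\newcommand{\dT}{\check T}\newcommand{\dM}{\check M}
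\newcommand{\dg}{\check{\mathfrak g}}\newcommand{\dn}{\check{\mathfrak n}}
\newcommand{\dt}{\check{\mathfrak t}}\newcommand{\du}{\check{\mathfrak u}}
\newcommand{\tg}{\tilde{\check{\mathfrak g}}}
\newcommand{\fs}{\mathfrak s}\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fe}{\mathfrak e}
\newcommand{\bJ}{\mathbf J}\newcommand{\bs}{\backslash}\newcommand{\pot}{\mathsf w}
\newcommand{\Sat}{\mathrm{Sat}}\newcommand{\sph}{\mathrm{sph}}\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fix}{\mathrm{fix}}\newcommand{\IC}{\mathrm{IC}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\sh}{\mathrm{sh}^{1/2}}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\MF}{MF}\DeclareMathOperator{\val}{val}
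\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}

\title{On the tamely ramified local relative Langlands conjecture with non-unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive group and let $X$ be a smooth affine spherical $G$-variety with connected generic Borel stabilizer and dual Hamiltonian variety $\dM$. Lin, Pham and Yu deduced from the unramified local conjecture of Ben-Zvi, Sakellaridis and Venkatesh a spectral description of the Satake subcategory of Iwahori equivariant $\cD$-modules on $LX$. We extend this to the whole category and to non-unipotent monodromy. Let $s$ be a neat element of the dual torus. Assuming the unramified conjecture, we identify coherent $(I,s)$-equivariant $\cD$-modules on $LX$ with sheared coherent sheaves on the fibre product of the fixed locus $\dM^s$ and the Grothendieck--Springer resolution for the centralizer of $s$. We also describe the free-monodromic categories. The results are unconditional for Rankin--Selberg, orthogonal Gan--Gross--Prasad, symplectic and linear periods.
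\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the relative Langlands program of Sakellaridis and Venkatesh \cite{SV}, Langlands parameters control harmonic analysis on a spherical $G$-variety $X$ over a local field. Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} attach to $X$ a graded Hamiltonian variety $\dM$ for the dual group $\dG$, which should control sheaves on the loop space $LX$. We study the tamely ramified part of this picture.

\subsection{The unramified local conjecture}
Let $G$ be a connected complex reductive group and $K=L^+G$. As in \cite{LPY}, $X$ is a smooth affine spherical $G$-variety with connected generic Borel stabilizer, and $\dM$ is the smooth affine symplectic variety of \cite[\S4]{BZSV}. The basic object $\IC_0$ is the dualizing sheaf of $L^+X$. Its Hecke translates generate a thick subcategory $\cD_c(K\bs LX)^{\Sat}$ of the category of coherent equivariant $\cD$-modules. We split \cite[Conjecture 7.5.1]{BZSV} into two parts.

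\begin{conj}\label{conj:unr}\leavevmode
\begin{itemize}
\item[(U)] There is an equivalence $\cD_c(K\bs LX)^{\Sat}\simeq\Perf(\sh(\dM)/\dG)$ of module categories, with respect to derived geometric Satake, sending $\IC_0$ to the structure sheaf.
\item[(G)] The basic object generates: $\cD_c(K\bs LX)^{\Sat}=\cD_c(K\bs LX)$.
\end{itemize}
\end{conj}

\subsection{Main result}
Let $I\subset K$ be the Iwahori subgroup and $\tg^*\to\dg^*$ the Grothendieck--Springer resolution. Lin, Pham and Yu \cite{LPY} proved that (U) implies an equivalence
\begin{equation}\label{eq:LPY}
\LL^{\Sat}:\cD_c(I\bs LX)^{\Sat}\simeq\Perf\big(\sh(\tg^*(2)\times_{\dg^*(2)}\dM)/\dG\big),
\end{equation}
conjectured by Devalapurkar \cite[Conjecture 3.4.14]{Dev}. The left side is generated by the affine Hecke translates of the pullback of $\IC_0$. Thus \eqref{eq:LPY} describes a subcategory, and it sees only parameters with unipotent monodromy.

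An element $s\in\dT$ defines a rank one character sheaf on $T$, hence on $I$. Let $\cD_c((I,s)\bs LX)$ be the category of coherent $\cD$-modules on $LX$ that are equivariant against it. It should correspond to tame parameters whose monodromy has semisimple part $s$. Following Borel, call $s$ \emph{neat} if the Zariski closure of the group it generates is connected. Equivalently, the values of the characters of $\dT$ at $s$ form a torsion-free group. The identity is neat, and every element has a neat power. Write $\dG_s$ for the centralizer of $s$ and $\tg_s^*\to\dg_s^*$ for its Grothendieck--Springer resolution. The fixed locus $\dM^s$ is a graded Hamiltonian $\dG_s$-variety.

\begin{thm}\label{thm:main}
Assume (U). For every neat $s\in\dT$ there is a fully faithful functor
\[
\LL_s:\Coh\big(\sh(\tg_s^*(2)\times_{\dg_s^*(2)}\dM^s)/\dG_s\big)\longrightarrow\cD_c((I,s)\bs LX)
\]
with the following properties.
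\begin{enumerate}
\item If (G) holds, then $\LL_s$ is an equivalence.
\item On perfect complexes $\LL_1$ is inverse to \eqref{eq:LPY}. If (G) holds, then $\LL_1^{-1}$, viewed as a functor to quasi-coherent sheaves, is linear over the affine Hecke category.
\end{enumerate}
\end{thm}

We deduce this from a statement in which the monodromy varies. Let $S\subset\dT$ be a subtorus with Lie algebra $\fs$, and let $\Lambda_S$ be the completed local ring of $S$ at $1$. The tautological point of $S(\Lambda_S)$ is a character sheaf with coefficients in $\Lambda_S$. Let $\cC_S$ be the category of constructible complexes of $\Lambda_S$-modules on $LX$ that are equivariant against it. For $S=\dT$ this is the free-monodromic category. Let $Z_S$ be the derived zero fibre of the moment map $\dM\to(\fs\oplus\dn)^*$. Cohomological operators make its sheared coherent category linear over $\CC[\fs]$.

\begin{thm}\label{thm:family}
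Assume (U). There are an isomorphism $\CC[[\fs]]\simeq\Lambda_S$ and a $\Lambda_S$-linear fully faithful functor
\[
\Coh(\sh(Z_S)/\dB)\otimes_{\CC[\fs]}\Lambda_S\longrightarrow\cC_S .
\]
It is an equivalence if (G) holds.
\end{thm}

In the following cases, taken from the list in \cite[\S1.2]{LPY}, the unramified equivalence is known for the whole spherical category. So both theorems give equivalences unconditionally.
\begin{itemize}
\item \emph{Rankin--Selberg periods:} $X=(\GL_{n-1}\times\GL_n)/\GL_{n-1}$ \cite{BFGT}.
\item \emph{Orthogonal Gan--Gross--Prasad:} $X=(\mathrm{SO}_{n-1}\times\mathrm{SO}_n)/\mathrm{SO}_{n-1}$ \cite{BFT}.
\item \emph{Symplectic periods:} $X=\GL_{2n}/\mathrm{Sp}_{2n}$ \cite{CMNO}.
\item \emph{Linear periods:} $X=\GL_{p+q}/(\GL_p\times\GL_q)$ \cite{CDMN}.
\end{itemize}

For $s=1$, descriptions of the whole Iwahori category were conjectured in examples in \cite{BFGT,BFT}, and in general by Travkin and Yang \cite[Conjecture 1.1.4]{TY}, who prove a quantum variant. Chen \cite{Che} gives a tamely ramified equivalence for certain twisted loop symmetric spaces. For $s\neq1$ the closest results we know concern two special situations. In the group case, arbitrary $s$ is covered by endoscopy for Hecke categories \cite{LY,DLYZ} and by \cite{DT}. For $\GG_m$ acting on $\mathbb A^1$, Hilburn and Raskin \cite{HR} allow arbitrary ramification. We know of no earlier result with $s\ne1$ for general $X$.

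\subsection{Neat monodromy versus arbitrary monodromy}
We expect Theorem \ref{thm:main} to hold for every $s\in\dT$, but we do not prove this. In particular, elements $s\neq1$ of finite order are not covered. Our method starts from the formal neighbourhood of $1\in\dT$, passes to the generic point of a subtorus, and then applies field automorphisms. These operations produce exactly the neat elements. For the same reason, $\LL_s$ depends on choices of field isomorphisms when $s\ne1$. The functor of Theorem \ref{thm:family} involves no such choice.

\subsection{Strategy of the proof}
The first step is to pass from the Satake subcategory to all of $\cD_c(I\bs LX)$. Bezrukavnikov's equivalence gives a tower of approximations to the unit of the affine Hecke category by objects that factor through the spherical level. We show that this tower converges on $LX$. The estimate behind this is that Wakimoto sheaves attached to sums of positive coroots can only increase the valuations of $B$-eigenfunctions. The result is an automorphic counterpart of the description of functors by coherent kernels in \cite{BNP}.

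The second step deforms the equivariance. As in the theory of free-monodromic sheaves \cite{BY}, the deformation is determined by the action of $H^*(BT)$. On the spectral side this ring acts through the moment map, which gives Theorem \ref{thm:family}.

The third step rewrites the spectral category as matrix factorizations of the moment map on $\dM\times(\fs\oplus\dn)$. Over a generic point of $\fs$ the critical locus lies in $\dM^S$, and Kn\"orrer periodicity removes the normal directions. This is how the fixed locus appears.

Finally, the twisted category has a Betti and a de Rham description, so $\Aut(\CC/\Qb)$ acts on the parameter in two ways. A transcendence argument going back to Simpson \cite{Sim} shows that the two actions together move any neat element to a generic point of a subtorus.

\subsection{Organization}
Section \ref{sec:conv} fixes conventions and states the results we quote. Section \ref{sec:orbits} treats orbits in $LX$ and the convolution estimates. The four steps above occupy Sections \ref{sec:iwahori}--\ref{sec:proof}. Section \ref{sec:RS} works out the Rankin--Selberg case.

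\subsection{Notations}
Put $F=\CC((t))$ and $\cO=\CC[[t]]$. Fix $T\subset B\subset G$, and let $I$ be the preimage of $B$ in $K$. We take $B$ and $\dB$ to be the \emph{negative} Borel subgroups. Thus a coweight $\mu$ is dominant if and only if $t^{-\mu}B(\cO)t^{\mu}\subset B(\cO)$, and the weights of $\dn^*$ are the positive coroots. Let $\mathsf R^+$ be the monoid they generate, and $2\rho$ the sum of the positive roots.

Fibre products are derived and small categories are idempotent complete. Write $r:I\bs LX\to K\bs LX$ for the projection, and
\[
\cD_I=\cD(I\bs LX),\qquad \cC=\cD_c(I\bs LX),\qquad \cC^{\Sat}=\cD_c(I\bs LX)^{\Sat},\qquad Z=\dM\times_{\dn^*}0 .
\]
Then $Z/\dB=(\tg^*\times_{\dg^*}\dM)/\dG$.

\section{Conventions}\label{sec:conv}

\subsection{Shearing}
We give linear functions on $\dg^*(2)$ weight $2$, and shearing raises the cohomological degree of weight $n$ by $n$. Let $Y$ be an affine derived scheme with commuting actions of an algebraic group $\check H$ and of $\GG_m$. As in \cite[\S2.2]{LPY}, $\QCoh(\sh(Y)/\check H)$ is the category of equivariant modules over the sheared algebra of functions, and $\Perf$ denotes its compact objects. Define
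\[
\Coh(\sh(Y)/\check H)=\Coh(Y/(\check H\times\GG_m))\otimes_{\Perf(B\GG_m)}\Perf(\CC),
\]
using the sheared fibre functor. It is thickly generated by graded coherent complexes, and the morphisms of degree $j$ between two of these are $\bigoplus_n\Ext^{j-n}(\cE,\cE')_n$.

Shearing and forgetting the weights defines a functor $u$ from graded complexes to $\QCoh(\sh(Y)/\check H)$. Its right adjoint sends $u\cE'$ to the sum of all weight twists of $\cE'$, each shifted by its weight. For bounded $\cE'$ this sum is also a product. So for coherent $\cE,\cE'$ we have
\begin{equation}\label{eq:prod}
\Hom^j(u\cE,u\cE')=\prod_n\Ext^{j-n}(\cE,\cE')_n .
\end{equation}
The factors vanish for $n\gg0$.

\subsection{Sheaf theory}
We use $!$-$\cD$-modules on placid ind-schemes \cite{Ras,Ber}, with the conventions of \cite[\S2.6]{LPY}. An equivariant object is coherent if its underlying $\cD$-module is compact. For a finitely presented locally closed embedding, all four restriction and extension functors are defined on holonomic objects. The \emph{costalk} of $\cG$ at a $\CC$-point $x$ is $x^!\cG$. Constructible complexes with coefficients in a regular ring are defined by the same limit procedure, using the analytic topology on the finite type stages.

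\subsection{The affine Hecke category}
The monoidal category $\cH=\cD_c(I\bs LG/I)$ is rigid, so convolution with any of its objects preserves limits. Let $\cH_{\fin}=\cD_c(I\bs K/I)$, and let $\Theta$ be the dualizing sheaf of $K/I$. Up to shift, $\Theta*(-)=r^!r_*$. Let $\cH^{\sph}$ be the thick two-sided ideal generated by $\Theta$. It is closed under duals.

For dominant $\mu$, the costandard and standard sheaves $\nabla_\mu$ and $\Delta_{-\mu}$ are mutually inverse. The Wakimoto sheaf of a coweight $\lambda$ is $J_\lambda=\nabla_{\lambda+\mu}*\Delta_{-\mu}$, for any sufficiently dominant $\mu$.

\begin{thm}[{\cite{AB}, \cite[Theorems 1 and 55]{Bez}; see \cite{CD} for $\cD$-modules}]\label{thm:bez}
Let $\widetilde{\mathcal N}=\dG\times^{\dB}\dn$. There is a monoidal equivalence $\cH\simeq\Coh((\widetilde{\mathcal N}\times_{\dg}\widetilde{\mathcal N})/\dG)$. It sends $J_\lambda$ to the line bundle $\cO(\lambda)$ on the diagonal, and $\cH^{\sph}$ onto the complexes supported over $0\in\dg$.
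\end{thm}

The opposite choice of dominant chamber gives Wakimoto sheaves conjugate to ours by the costandard sheaf of the longest element of the Weyl group, so the statement holds in either convention.

Direct image along the diagonal gives a monoidal functor $\bJ:\Coh(\dn/\dB)\to\cH$ with $\bJ(\cO\otimes\lambda)=J_\lambda$. Let $\fm$ be the ideal of $0\in\dn$, and put
\[
N_n=\bJ(\fm^n),\qquad Q_n=\bJ(\cO/\fm^n).
\]
We use only the following consequences of Theorem \ref{thm:bez}.
\begin{itemize}
\item[(H1)] $\bJ$ sends complexes supported at $0$ into $\cH^{\sph}$.
\item[(H2)] For $Q\in\cH^{\sph}$ the towers $N_n*Q$ and $Q*N_n$ are pro-zero. This is the Artin--Rees lemma.
\item[(H3)] $Q_n$ is an iterated extension of objects $J_\lambda*Q_1$ with $\lambda\in\mathsf R^+$, because $\fm^i/\fm^{i+1}=\Sym^i\dn^*$.
\end{itemize}

\subsection{The Satake subcategory}
Assume (U). Put $\cQ=\QCoh(\sh(Z)/\dB)$, and let $\pi:Z/\dB\to\dM/\dG$ be the projection.

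The equivalence $\cD_c(I\bs\Gr)\simeq\Perf(\tg^*[2]/\dG)$ of \cite{ABG} is an equivalence of bimodules over the derived Satake categories of $G$ and of $T$; see \cite[Theorem 6.12.3]{CR} and \cite{BC,CCF}. In particular, $\cD_c(BT)\subset\cH$ acts as $\Perf(\dt^*[2])$ does through $\tg^*\to\dt^*$. The equivalence \eqref{eq:LPY} is obtained by tensoring this one with (U). We record it in the following form.

\begin{thm}[{\cite[\S\S4--6]{LPY}}]\label{thm:LPY}
There is an equivalence $\Ind(\cC^{\Sat})\simeq\cQ$, linear over $\cD_c(BT)\simeq\Perf(\dt^*[2])$. For $\cP\in\cD_c(I\bs\Gr)$, the functor $\cP*(-)$ from the spherical Satake subcategory corresponds to $\cP\otimes\pi^*(-)$.
\end{thm}

We identify the two categories, so that $\cH$ acts on $\cQ$. Call $\cE\in\cQ$ \emph{finite} if $Q*\cE$ is compact for all $Q\in\cH^{\sph}$. Let $\cQ^{\fin}$ be the subcategory of finite objects.

\begin{lem}\label{lem:finite}
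An object of $\cQ$ is finite if and only if its direct image to $\sh(\dM)/\dB$ is perfect.
\end{lem}

\begin{proof}
Since $r$ is a flag variety bundle, the identity is a retract of a shift of $r_*r^!$. So $\cE$ is finite if and only if $r_*(h*\cE)$ is compact for all $h\in\cH$. Up to shift, $r_*(h*-)$ is right adjoint to convolution with $h^\vee*\cP_0$, where $\cP_0\in\cD_c(I\bs\Gr)$ is the delta sheaf of the base point. These objects thickly generate $\cD_c(I\bs\Gr)$. By Theorem \ref{thm:LPY}, finiteness therefore means that $\pi_*(V\otimes\cE)$ is perfect for every finite-dimensional $\dB$-module $V$.

The flag variety $\dG/\dB$ is smooth and proper, and its diagonal lies in the thick subcategory generated by external products of equivariant vector bundles. So this condition is equivalent to the stated one.
\end{proof}

\section{Orbits in the loop space and convolution estimates}\label{sec:orbits}

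This section does not use Conjecture \ref{conj:unr}.

\subsection{Generic orbits}
A loop is \emph{generic} if it is an $F$-point of the open $G$-orbit $X^\bullet\subset X$. Let $P\supset B$ be the stabilizer of the open $B$-orbit, with unipotent radical $U_P$ and Levi subgroup $L\supset T$. Since $X$ is affine, there is a $B$-eigenfunction $f_X$ on $X$ that vanishes exactly on the complement of the open $B$-orbit. The stabilizer of the line $\CC f_X$ is $P$. Hence the character $\chi_X$ defined by $f_X(bx)=\chi_X(b)f_X(x)$ is zero on the coroots of $L$ and positive on the other positive coroots.

The next lemma is the usual proof of the Cartan decomposition; compare \cite{GN}.

\begin{lem}\label{lem:good}
There are countably many $K$-orbits of generic loops, and each is a finite union of $I$-orbits. The open $I$-orbit in each contains a point $x$ such that
\[
Ix=B(\cO)x,\qquad f_X(x)\neq0,\qquad t^\lambda x=x\ \text{ for $\lambda$ in the coroot lattice of $L$.}
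\]
\end{lem}

We call such a point \emph{good}.

\begin{proof}
Choose a smooth complete toroidal embedding $\overline X$ of $X^\bullet$, and regard generic loops as arcs in $\overline X$. We apply the local structure theorem \cite{BLV}. The complement of the colours is a $P$-stable open set meeting every $G$-orbit. It is isomorphic to $U_P\times\overline A_X$, where $\overline A_X$ is a smooth toric variety for a quotient torus $A_X$ of $L$.

In a given $K$-orbit, the arcs centred in this open set form a nonempty $I$-stable open subset. Each of them lies in $U_P(\cO)\times t^\nu A_X(\cO)$ for some cocharacter $\nu$. The orders of contact with the $G$-stable divisors determine $\nu$, so $\nu$ depends only on the $K$-orbit. The open subset is thus the single $B(\cO)$-orbit of $x=(1,t^\nu)$, and $x$ has the required properties.

Finally, the quotient of $Kx$ by the first congruence subgroup is a homogeneous $G$-variety with an open $B$-orbit. It therefore has finitely many $B$-orbits.
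\end{proof}

\subsection{Bounded objects}
By Luna's slice theorem \cite{Lun}, $X=G\times^HV$ for a reductive subgroup $H$ and a representation $V$. Choose a finite-dimensional $G$-stable space $\Gamma$ of sections of $X\to G/H$ that spans every fibre. It acts on $X$ by translations, and $G\ltimes\Gamma$ acts transitively. Fix a closed equivariant embedding of $X$ in a representation $E_0$ of $G\ltimes\Gamma$. For $a\geq0$ put
\[
X^{(a)}=LX\cap t^{-a}L^+E_0,\qquad I_a=I\ltimes t^aL^+\Gamma .
\]
Call $\cG\in\cD_I$ \emph{bounded} if, for some $a$, it is supported on $X^{(a)}$ and equivariant under the pro-unipotent group $t^aL^+\Gamma$. Every object of $\cD_I$ is a colimit of bounded ones.

\begin{lem}\label{lem:bounded}\leavevmode
\begin{enumerate}
\item $X^{(a)}$ is a finite union of $I_a$-orbits. Each is finitely presented and locally closed, and contains a generic loop.
\item An object of $\cD_I$ is coherent if and only if it is bounded and its costalks at generic loops are finite-dimensional. A bounded object with zero costalks at generic loops is zero. Coherent objects are regular holonomic.
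\end{enumerate}
\end{lem}

\begin{proof}
(1) The orbit map $G\ltimes\Gamma\to X$ of a loop is smooth over $F$. By Hensel's lemma, its $I_a$-orbit contains all loops congruent to it modulo $t^n$, for $n\gg0$. So the orbit is the preimage of an orbit of an algebraic group in $t^{-a}L^+E_0/t^nL^+E_0$. It contains a generic loop, because these are $t$-adically dense in $X(F)$.

By Lemma \ref{lem:good} there are countably many orbits. Since $\CC$ is uncountable, a countable cover of $X^{(a)}(\CC)$ by finitely presented locally closed subsets has a finite subcover.

(2) A compact $\cD$-module is supported on some $X^{(a)}$ and is equivariant under a small enough congruence subgroup, so it is bounded. By (1), a bounded object is a finite extension of direct images from orbits. On one orbit, an equivariant object is zero, or coherent, exactly when its costalk at one point is zero, or finite-dimensional. In the latter case it is built from equivariant local systems, whose direct images are regular holonomic.
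\end{proof}

The same use of Hensel's lemma shows that a generic $I$-orbit is an $I_a$-orbit for large $a$.

\subsection{Twisted categories}
Lemma \ref{lem:bounded} and its proof apply to twisted equivariant $\cD$-modules. So the Riemann--Hilbert correspondence identifies $\cD_c((I,s)\bs LX)$ with the union over $a$ of the twisted constructible categories of $I_a\bs X^{(a)}$.

This union makes sense for other coefficients. Let $\Lambda$ be a field containing $\CC$, or one of the rings $\Lambda_S$. A point $\chi\in\dT(\Lambda)=\Hom(\pi_1T,\Lambda^\times)$ defines a $\Lambda^\times$-gerbe on $BT$. Let $\cC_\chi$ be the union of the categories of constructible complexes of $\Lambda$-modules on $I_a\bs X^{(a)}$, twisted by this gerbe. For $\Lambda=\Lambda_S$ we always take the tautological point, so that $\cC_\chi=\cC_S$.

\begin{lem}\label{lem:gens}
The groups $\Hom^j$ in $\cC_\chi$ are finitely generated over $\Lambda$. The category is thickly generated by objects $\Delta_O$ with $\Hom^1(\Delta_O,\Delta_O)=0$. If $\Omega$ is a field containing $\Lambda$, then $\cC_\chi\otimes_\Lambda\Omega\simeq\cC_{\chi_\Omega}$.
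\end{lem}

\begin{proof}
Let $O$ be an $I_a$-orbit. Its stabilizer is an extension of a subgroup $D\subset T$ by a pro-unipotent group. Twisted local systems on $O$ are local systems on the torus $T/D$ on which $\pi_1T$ acts through $\chi$. They are therefore the finitely generated modules over
\[
\Lambda_O=\Lambda\otimes_{\CC[\pi_1T]}\CC[\pi_1(T/D)].
\]
This ring is regular. For a field $\Lambda$ it is finite \'etale over $\Lambda$, and for $\Lambda_S$ it is a completion of the coordinate ring of a diagonalizable group. So the local system given by $\Lambda_O$ thickly generates the twisted category of $O$. Being projective in the heart, it has no self-extensions of degree one.

Let $\Delta_O$ be its $!$-extension. These objects generate $\cC_\chi$, and their formation commutes with extension of scalars to $\Omega$. Finite generation and flat base change for $\Hom^j$ follow from constructibility.
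\end{proof}

\subsection{Costalks at good points}

\begin{lem}\label{lem:shift}
Let $x$ be good and let $\lambda$ lie in the coroot lattice of $L$. Then $x^!(J_\lambda*\cG)\simeq x^!\cG[\langle2\rho,\lambda\rangle]$ for all $\cG\in\cD_I$.
\end{lem}

\begin{proof}
Let $\mu$ be dominant and $\cG'\in\cD_I$. For $g\in It^\mu$ we have
\[
g^{-1}x\in t^{-\mu}Ix=t^{-\mu}B(\cO)x\subset It^{-\mu}x .
\]
So $x^!(\nabla_\mu*\cG')$ is the direct image, from the affine space $It^\mu I/I$, of a complex pulled back from the single orbit $I\bs It^{-\mu}x$. Such a complex is constant. The affine space has dimension $\langle2\rho,\mu\rangle$, whence
\[
x^!(\nabla_\mu*\cG')\simeq(t^{-\mu}x)^!\cG'[\langle2\rho,\mu\rangle].
\]
Choose $\mu$ so that $\lambda+\mu$ is also dominant, and take $\cG'=\Delta_{-\mu}*\cG$. Compare the formulas for $\mu$ and $\lambda+\mu$, using $t^{-\lambda-\mu}x=t^{-\mu}x$.
\end{proof}

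\subsection{Supports of convolutions}\label{subsec:supports}
Let $E$ be an irreducible representation of $G$. We consider two kinds of $LG$-equivariant actions of $(\cD(LE),\otimes^!)$ on $\cD(LX)$.
\begin{itemize}
\item[(a)] An equivariant map $X\to E$ gives an action by pullback and tensor product.
\item[(b)] If $E^*$ is a summand of $\Gamma$, then $LE^*$ acts on $LX$ by translations. Fourier transform \cite{Ber} turns the convolution action of $\cD^*(LE^*)$ into an action of $\cD(LE)$.
\end{itemize}
In either case, for a finitely presented locally closed subset $U$ of a lattice in $LE$, write $\cG|_U$ for the action on $\cG$ of the $*$-extension of $\omega_U$. We say that $\cG$ is supported on a closed subset $U$ if $\cG|_U\simeq\cG$. In case (b), restriction to a lattice is $*$-averaging over the annihilator lattice in $LE^*$. Hence $\cG$ is bounded if and only if it is supported on a lattice in $LE$ for every irreducible summand $E$ of $E_0$ and of $\Gamma^*$.

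For an $I$-stable lattice, the restriction functor preserves limits in $\cD_I$. Indeed, its left adjoint ($*$-restriction in case (a), $!$-averaging in case (b)) is defined on coherent objects, because they are holonomic, and coherent objects generate $\cD_I$.

Let $f\in E^*$ be a nonzero $B$-eigenvector, with $f(be)=\chi_f(b)f(e)$. The character $\chi_f$ is dominant. For $m\in\ZZ$ put
\[
U_m=\{e\in t^mL^+E:\ \val f(e)=m\},\qquad Y_m=t^mL^+E\smallsetminus t^{m+1}L^+E .
\]
The set $Y_m$ is $K$-stable. The set $U_m$ is the difference of two $I$-stable lattices, so $\cG\mapsto\cG|_{U_m}$ preserves limits in $\cD_I$.

\begin{lem}\label{lem:val}
If $\cG\in\cD_I$ is supported on $t^cL^+E$ and $m<c+\langle\chi_f,\lambda\rangle$, then $(J_\lambda*\cG)|_{U_m}=0$.
\end{lem}

\begin{proof}
Write $J_\lambda=\nabla_{\lambda+\mu}*\Delta_{-\mu}$. Since $It^{-\mu}I=B(\cO)t^{-\mu}I$, the object $\cG'=\Delta_{-\mu}*\cG$ is supported on the closure of $B(\cO)t^{-\mu}t^cL^+E$. There $\val f\geq c-\langle\chi_f,\mu\rangle$. So the translate $t^{\lambda+\mu}\cG'$ is supported where $\val f\geq c+\langle\chi_f,\lambda\rangle$, and it vanishes on $U_m$.

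Up to shift, $\nabla_{\lambda+\mu}*\cG'$ is the $*$-average of this translate over $I$. Averaging commutes with restriction to the $I$-stable set $U_m$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $\cG\in\cD_I$. If $(h*\cG)|_{U_m}=0$ for all $h\in\cH_{\fin}$, then $\cG|_{Y_m}=0$.
\end{lem}

\begin{proof}
Restriction to $Y_m$ commutes with $\cH_{\fin}$, so we may replace $\cG$ by $\cG|_{Y_m}$. Taking the leading coefficient is a $K$-equivariant map $Y_m\to E\smallsetminus0$. Let $C\subset E\smallsetminus0$ be the smallest closed $B$-stable subset over which all $h*\cG$ are supported. By hypothesis $f$ vanishes on $C$. Since $E$ is irreducible, it suffices to show that $C$ is $G$-stable.

Let $P_\sigma\supset B$ be a minimal parabolic, $\IC_\sigma\in\cH_{\fin}$ the corresponding simple sheaf, and $C'=\bigcap_{p\in P_\sigma}pC$. Fix $\cG'=h*\cG$. The object $\IC_\sigma*\cG'$ is $P_\sigma$-equivariant and supported over $C$, hence over $C'$. Up to shift, it is the direct image along $P_\sigma/B=\PP^1$ of the family $p\mapsto p\cG'$. This family is supported over
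\[
\widetilde C=\{(pB,e):e\in pC\}.
\]
The projection $\widetilde C\to E\smallsetminus0$ is finite away from $C'$. Direct image along a finite map is conservative: after stratifying the base and passing to finite \'etale covers, it becomes a direct sum. So the family, and with it $\cG'$, vanishes away from $C'$. By minimality $C=C'$. Thus $C$ is stable under every $P_\sigma$, hence under $G$.
\end{proof}

\section{From the Satake subcategory to the Iwahori category}\label{sec:iwahori}

Assume (U) from now on. Restricting $\Hom(-,\cG)$ to $\cC^{\Sat}$ defines a functor
\[
\Phi:\cC\longrightarrow\Ind(\cC^{\Sat})=\cQ .
\]
It is the identity on $\cC^{\Sat}$, and it is $\cH$-linear because $\cH$ is rigid. Let $\cC'\subset\cC$ consist of the objects $\cG$ with $Q*\cG\in\cC^{\Sat}$ for all $Q\in\cH^{\sph}$. If (G) holds, then $\cC'=\cC$.

\begin{thm}\label{thm:iwahori}
The functor $\Phi$ restricts to an $\cH$-linear equivalence $\cC'\simeq\cQ^{\fin}$.
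\end{thm}

The object $r^!\IC_0$ is a retract of a shift of $\Theta*r^!\IC_0$. So $\cC^{\Sat}$ is thickly generated by $\cH^{\sph}*\cC^{\Sat}$. By (H2) and its dual, for $\cF\in\cC^{\Sat}$ the tower $N_n*\cF$ is pro-zero and the direct system $N_n^\vee*\cF$ is ind-zero. The second fact gives
\begin{equation}\label{eq:complete}
\cE\simeq\lim_nQ_n*\cE\qquad\text{for all }\cE\in\cQ .
\end{equation}
We must control the corresponding limit in $\cD_I$.

\subsection{Boundedness}

\begin{prop}\label{prop:bdd}
Let $\cG\in\cD_I$ be the limit of a tower in $\cC^{\Sat}$. Suppose that $Q*\cG$ is coherent for all $Q\in\cH^{\sph}$. Then $\cG$ is bounded.
\end{prop}

\begin{proof}
Write $\cG=\lim_i\cG_i$. For $h\in\cH$ we have $\lim_nN_n*h*\cG=\lim_i\lim_nN_n*h*\cG_i=0$. So $h*\cG=\lim_nQ_n*h*\cG$.

Let $E$ be an irreducible summand of $E_0$ or $\Gamma^*$. The category $\cH_{\fin}$ is thickly generated by finitely many objects. Hence there is an integer $c$ such that the coherent objects $Q_1*h*\cG$, for $h\in\cH_{\fin}$, are all supported on $t^cL^+E$.

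Let $m<c$. Since $\chi_f$ is nonnegative on $\mathsf R^+$, Lemma \ref{lem:val} and (H3) give $(Q_n*h*\cG)|_{U_m}=0$ for all $n$. In the limit $(h*\cG)|_{U_m}=0$. By Lemma \ref{lem:detect}, $\cG|_{Y_m}=0$. This holds for all $m<c$, so $\cG$ is supported on $t^cL^+E$.
\end{proof}

\subsection{A criterion for coherence}

\begin{prop}\label{prop:coh}
Let $\cG\in\cD_I$ be bounded. If $Q*\cG$ is coherent for all $Q\in\cH^{\sph}$, then $\cG$ is coherent. If all $Q*\cG$ vanish, then $\cG=0$.
\end{prop}

\begin{proof}
We prove the first assertion. The second is proved by the same argument, with ``zero'' in place of ``finitely generated'' and ``finite-dimensional''. By Lemma \ref{lem:bounded}, we must show that the costalks of $\cG$ at generic loops are finite-dimensional.

\emph{Good points.} Let $x$ be good, and let $R_x=H^*(BI_x^\circ)$, a polynomial ring. Let $\Delta$ be the object $\Delta_O$ of Lemma \ref{lem:gens} for $O=Ix$ and trivial twist, shifted so that $x^!\Delta$ lies in degree $0$. Then
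\[
H_x(\cG):=\Hom^*(\Delta,\cG)=H^*(BI_x^\circ,x^!\cG).
\]
The costalk is recovered from the complex $\mathrm{RHom}(\Delta,\cG)$ by derived reduction modulo the augmentation ideal of $R_x$. So it suffices to show that $H_x(\cG)$ is finitely generated over $R_x$.

Let $\du\subset\dn$ be the nilradical of the parabolic subalgebra dual to $P$, and $\fa\subset\cO(\dn)$ its ideal. By the Koszul resolution, the derived dual $\fa^\vee$ is an iterated extension of objects $\cO\otimes(-\lambda)[1-i]$. Here $i\geq1$ and $\lambda$ is a sum of $i$ positive coroots of $L$. By Lemma \ref{lem:shift}, $x^!(\bJ(\fa^\vee)*\Delta)$ lies in degrees $\geq2$. Therefore every morphism $\Delta\to\bJ(\fa^\vee)*\Delta$ is zero. By adjunction the map $H_x(\bJ(\fa)*\cG)\to H_x(\cG)$ is zero, so we get an injection
\begin{equation}\label{eq:inj}
H_x(\cG)\hookrightarrow H_x(\bJ(\cO_{\du})*\cG).
\end{equation}

Let $\fb\subset\cO_{\du}$ be the ideal of the origin. As a complex on $\dn/\dB$, the sheaf $\fb^n$ is an iterated extension of shifts of line bundles $\cO\otimes\lambda$, where $\lambda$ is a weight of $\operatorname{Tor}^{\cO(\dn)}_*(\fb^n,\CC)$. These weights occur in $\fb^n\otimes\bigwedge^*\dn^*$, so they satisfy $\langle\chi_X,\lambda\rangle\geq n$.

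Let $E^*$ be the span of the $G$-translates of $f_X$, with the tautological map $X\to E$. The valuation of $f_X$ has a constant value $m$ on $Ix=B(\cO)x$, and this set is dense in $Kx$. Hence $x$ maps into $U_m$. Since $\cG$ is bounded, Lemma \ref{lem:val} gives $H_x(\bJ(\fb^n)*\cG)=0$ for $n\gg0$.

So the target of \eqref{eq:inj} equals $H_x(\bJ(\cO_{\du}/\fb^n)*\cG)$. This is finitely generated by (H1) and the hypothesis. As $R_x$ is Noetherian, $H_x(\cG)$ is finitely generated.

\emph{Other generic points.} Fix a generic $K$-orbit. The class of objects satisfying the hypotheses is stable under $\cH_{\fin}$. Suppose that some object $\cG$ of this class has infinite-dimensional costalks on some $I$-orbit $O$ in the $K$-orbit. Choose the pair $(\cG,O)$ so that $O$ has minimal codimension.

By the first part, $O$ is not open. So there is a minimal parabolic $P_\sigma$ such that $P_\sigma O$ contains a dense $I$-orbit $O'\neq O$. For $y\in O'$, the costalk $y^!(\IC_\sigma*\cG)$ is, up to shift, the cohomology of the pullback of $\cG$ along
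\[
\PP^1\to I\bs LX,\qquad pB\mapsto p^{-1}y .
\]
A dense open subset of $\PP^1$ maps to $O'$. By minimality it contributes a finite-dimensional complex. The finitely many other points contribute a direct sum of costalks of $\cG$, one of which is on $O$. So $\IC_\sigma*\cG$ has infinite-dimensional costalks on $O'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iwahori}}
Linearity shows that $\Phi(\cC')\subset\cQ^{\fin}$.

\emph{Essential surjectivity.} Let $\cE\in\cQ^{\fin}$. The tower $Q_n*\cE$ lies in $\cC^{\Sat}$ by (H1). Let $\widehat\cE$ be its limit in $\cD_I$. For $Q\in\cH^{\sph}$, (H2) gives $Q*\widehat\cE\simeq Q*\cE$, which lies in $\cC^{\Sat}$. By Propositions \ref{prop:bdd} and \ref{prop:coh}, $\widehat\cE$ is coherent, so it lies in $\cC'$. By \eqref{eq:complete}, $\Phi(\widehat\cE)\simeq\cE$.

\emph{Full faithfulness.} Let $\cG\in\cC'$ and $\cE=\Phi(\cG)$. Then $\widehat\cE=\lim_nQ_n*\cG$. The cone of $\cG\to\widehat\cE$ is bounded and is killed by $\cH^{\sph}$, so it vanishes by Proposition \ref{prop:coh}.

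For $\cF\in\cC'$ the objects $Q_n^\vee*\cF$ lie in $\cC^{\Sat}$. Hence
\begin{align*}
\mathrm{RHom}(\cF,\cG)&=\lim_n\mathrm{RHom}(Q_n^\vee*\cF,\cG)=\lim_n\mathrm{RHom}(Q_n^\vee*\Phi\cF,\Phi\cG)\\
&=\lim_n\mathrm{RHom}(\Phi\cF,Q_n*\Phi\cG)=\mathrm{RHom}(\Phi\cF,\Phi\cG),
\end{align*}
where the last step is \eqref{eq:complete}. \qed

\section{Deformation of the monodromy}\label{sec:deform}

Fix a subtorus $S\subset\dT$, and write $\Lambda=\Lambda_S$. The torus $A$ dual to $S$ is a quotient of $T$, and $\CC[\pi_1A]=\cO(S)$. The monoidal category $\cD_c(BA)\simeq\Perf(\fs^*[2])$ acts on $\cC$ and on $\cQ$ through $\cD_c(BT)$.

Let $\kappa\in\cD_c(BA)$ be the direct image of the constant sheaf along $\mathrm{pt}\to BA$. It is an algebra, and it corresponds to the structure sheaf of $0\in\fs^*[2]$. For any module category over $\cD_c(BA)$, the category of $\kappa$-modules in it carries an action of $\kappa$-bimodules. It is thus linear over the endomorphism ring of the unit bimodule. By \eqref{eq:prod} this ring is $\CC[[\fs]]$.

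\subsection{The automorphic side}

\begin{prop}\label{prop:deform}
There are an isomorphism $\CC[[\fs]]\simeq\Lambda$ and a $\Lambda$-linear equivalence $\cC_S\simeq\Mod_\kappa(\cC)$.
\end{prop}

\begin{proof}
Let $p$ be the $A$-torsor over $I_a\bs X^{(a)}$ given by the map to $BA$. An object $\cF$ of $\cC_S$ is a constructible complex of $\Lambda$-modules on the total space, with monodromy along the fibres given by $\pi_1A\to\Lambda^\times$. Its direct image $p_*\cF$ is a module over $p_*\CC=\kappa$, and
\[
p^*p_*\cF=\mathrm{RHom}_\Lambda(\CC,\cF).
\]
The right side is computed by a finite Koszul complex. So $p_*\cF$ is constructible over $\CC$, and $p_*$ commutes with the four functors attached to a locally closed union of orbits. We obtain a functor $\cC_S\to\Mod_\kappa(\cC)$ that respects the gluing of both sides from finitely many orbits. It suffices to show that it is an equivalence on a single orbit.

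There all complexes are local systems. Consider the category of all local systems of complexes of vector spaces on the total space. It is linear over $\CC[\pi_1A]$. The image of $p^*$ lies in the subcategory on which the augmentation ideal acts locally nilpotently. On this subcategory the right adjoint $p_*$ is continuous and conservative, by the Koszul formula. By the Barr--Beck theorem and the projection formula, the subcategory is equivalent to $\kappa$-modules in local systems on the orbit.

Derived completion identifies locally nilpotent objects with complete ones, and does not change $p_*$. A complete complex is perfect over $\Lambda$ if and only if its reduction is finite-dimensional. This proves the equivalence.

The same argument identifies $\kappa$-bimodules with complete monodromic sheaves on $\mathrm{pt}\times_{BA}\mathrm{pt}=A$, acting by convolution. The unit is the free-monodromic local system. Its endomorphism ring is $\Lambda$, acting by monodromy. This gives the isomorphism of rings and the linearity.
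\end{proof}

\subsection{The spectral side}
We have $Z_S=Z\times_{\fs^*}0$. Shearing commutes with this base change, since $\fs^*$ has even weight \cite[\S2.2]{LPY}. Hence $\Mod_\kappa(\cQ)=\QCoh(\sh(Z_S)/\dB)$. Theorems \ref{thm:LPY} and \ref{thm:iwahori} and Proposition \ref{prop:deform} give a $\Lambda$-linear fully faithful functor
\begin{equation}\label{eq:kappa}
\Mod_\kappa(\cQ^{\fin})\simeq\Mod_\kappa(\cC')\hookrightarrow\cC_S .
\end{equation}
It is an equivalence if (G) holds. To compare its source with graded coherent sheaves we use the following lemma.

\begin{lem}\label{lem:rigid}
If $\cE\in\Mod_\kappa(\cQ^{\fin})$ satisfies $\Hom^1(\cE,\cE)=0$, then $\cE\simeq u\cE'$ for some $\cE'\in\Coh(Z_S/(\dB\times\GG_m))$.
\end{lem}

\begin{proof}
Let $\cB$ be the sheared algebra of functions on $Z_S$. Adjoin a $\dB$-invariant element $\partial$ with $[\partial,b]=nb$ for $b$ of weight $n$. The part of order $\leq1$ in $\cB[\partial]$ is an extension of the diagonal $\cB$-bimodule by itself. Tensoring it with $\cE$ gives a class in $\Hom^1(\cE,\cE)$. Since $\partial$ satisfies no other relation, a trivialization of this class makes $\cE$ a $\cB[\partial]$-module. Choose one.

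For a finite-dimensional $\dB$-module $V$, the groups
\[
\Hom^j_{\dB}(V,\cE)=\Hom^j_{\cQ}(\cO_Z\otimes V,\cE)
\]
are finite-dimensional, by Theorem \ref{thm:iwahori} and Lemma \ref{lem:gens}. So $\cE$ is a torsion $\CC[\partial]$-module in $\QCoh(B\dB)$. It has a primary decomposition $\cE=\bigoplus_{w\in\CC}\cE_w$, and the weight $n$ part of $\cB$ maps $\cE_w$ to $\cE_{w+n}$.

After choosing representatives for $\CC/\ZZ$, this is a $\ZZ$-grading on the $\cB$-module $\cE$. Undoing the shear gives a graded complex $\cE'$ with $u\cE'\simeq\cE$. By Lemma \ref{lem:finite}, its total cohomology is finitely generated over $\cO(\dM)$. So $\cE'$ is coherent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}
Since $\dM$ is smooth, Lemma \ref{lem:finite} shows that $u$ sends graded coherent complexes on $Z_S/\dB$ to $\Mod_\kappa(\cQ^{\fin})$. The functor $u$ respects the action of graded coherent $\kappa$-bimodules, whose unit has endomorphism ring $\CC[\fs]$ after shearing. Composing with \eqref{eq:kappa} and extending scalars gives the functor of the theorem.

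Let $\cE,\cE'$ be graded coherent complexes, and put $M=\bigoplus_n\Ext^{j-n}(\cE,\cE')_n$. This is a graded $\CC[\fs]$-module. Its components vanish for $n\gg0$, and linear functions on $\fs$ lower $n$ by $2$. By \eqref{eq:prod}, the corresponding group $\Hom^j$ in $\cC_S$ is the product $\widehat M$ of the components.

By Lemma \ref{lem:gens}, $\widehat M$ is finitely generated over $\Lambda$. Its quotient by the maximal ideal is the product of the components of $M\otimes_{\CC[\fs]}\CC$, so the latter space is finite-dimensional. By the graded Nakayama lemma $M$ is finitely generated, and therefore $\widehat M=M\otimes_{\CC[\fs]}\Lambda$. This proves full faithfulness.

If (G) holds, then \eqref{eq:kappa} is an equivalence. The generators $\Delta_O$ of Lemma \ref{lem:gens} then lie in the image, by Lemma \ref{lem:rigid}. \qed

\section{Localization to fixed points}\label{sec:fixed}

Let $\dG_S$ be the centralizer of $S$, let $\dB_S=\dB\cap\dG_S$, and let $\dn_S$ be the Lie algebra of its unipotent radical. Put
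\[
Z^{\fix}=\dM^S\times_{\dn_S^*}0,\qquad \cT_S=\Coh(\sh(Z^{\fix})/\dB_S).
\]
Embed $\dM$ equivariantly in a representation of $\dG$. Let $\fs^\circ\subset\fs$ be the complement of the kernels of the nonzero weights of $S$ in this representation and in $\dg$. Every $\xi\in\fs^\circ$ has centralizer $\dG_S$, and its vector field on $\dM$ has zero locus $\dM^S$.

\begin{prop}\label{prop:knorrer}
There is a $\CC[\fs^\circ]$-linear equivalence
\[
\Coh(\sh(Z_S)/\dB)\otimes_{\CC[\fs]}\CC[\fs^\circ]\simeq\cT_S\otimes\CC[\fs^\circ].
\]
\end{prop}

\begin{proof}
\emph{Koszul duality.} Let $\fe=\fs\oplus\dn$, let $\mu$ be the moment map, and put $\pot(m,e)=\langle\mu(m),e\rangle$ on $\dM\times\fe$. The grading group $\GG_m$ acts on $\fe$ so that $\pot$ is invariant. A second copy $\GG_m'$ acts trivially on $\dM$ and with weight two on $\fe$. Write $\MF$ for coherent matrix factorizations that are equivariant for both copies, with $\GG_m'$ accounting for the cohomological grading.

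Koszul duality for derived zero loci \cite{Isi,Hir}, \cite[Theorem 2.3.3]{Tod} gives
\[
\Coh(Z_S/(\dB\times\GG_m))\simeq\MF((\dM\times\fe)/\dB,\pot).
\]
It identifies the cohomological operators with the linear functions on $\fe$. So localizing to $\fs^\circ$ amounts to restricting to $\dM\times(\fs^\circ+\dn)$.

By the Jordan decomposition, the map $\dB\times^{\dB_S}(\fs^\circ+\dn_S)\to\fs^\circ+\dn$ is bijective. Both varieties are smooth, so it is an isomorphism. The localized category is therefore
\[
\MF(U/\dB_S,\pot),\qquad U=\dM\times(\fs^\circ+\dn_S).
\]

\emph{The critical locus.} Choose a cocharacter $\nu$ of $S$ with $\dM^\nu=\dM^S$. Its fixed locus in $U$ is $U^0=\dM^S\times(\fs^\circ+\dn_S)$.

Let $(m,e)$ be a critical point of $\pot$. By the definition of the moment map, the vector field of $e$ vanishes at $m$. So does that of its semisimple part, which is its component $\xi\in\fs^\circ$. Hence $(m,e)\in U^0$.

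On the normal space to $\dM^S$ at $m$, the Hessian of $\pot$ is $\omega(ev,v')$ up to sign, where $\omega$ is the symplectic form. It is nondegenerate, because $\xi$, and hence $e$, acts invertibly on that space.

\emph{Kn\"orrer periodicity.} Let $U^+$ be the attracting locus of $\nu$, with maps $q:U^+\to U^0$ and $i:U^+\to U$. Invariance gives $\pot\circ i=\pot\circ q$. We claim that
\[
i_*q^*:\MF(U^0/\dB_S,\pot)\longrightarrow\MF(U/\dB_S,\pot)
\]
is an equivalence.

The correspondence is equivariant for $\dB_S\times\GG_m\times\GG_m'$. By smooth descent for the ind-completed categories, we may forget the equivariance and work \'etale locally on $U/\!\!/\nu$. Both categories vanish away from the critical locus.

Near a critical point, Luna's slice theorem lets us assume that $U=U^0\times V^+\times V^-$, with $\nu$ acting linearly on $V^\pm$ with weights of the indicated sign. Let $y_j$ be homogeneous coordinates on $V^-$. The function $\pot-\pot|_{U^0}$ vanishes on $U^+=\{y=0\}$. So it equals $\sum_jx_jy_j$, with $x_j$ homogeneous of weight opposite to that of $y_j$.

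Nondegeneracy of the Hessian shows that the $x_j$ can replace the coordinates on $V^+$ at the critical point. By Luna's fundamental lemma, this coordinate change is pulled back from an \'etale map of quotients near that point. We are reduced to $\pot=\pot|_{U^0}+\sum_jx_jy_j$ on $U^0\times\mathbb A^{2c}$, with $U^+=\{y=0\}$. There $i_*q^*$ is the Kn\"orrer equivalence \cite{Orl,Hir}. This proves the claim.

\emph{Conclusion.} For $\xi\in\fs$, the function $\langle\mu,\xi\rangle$ is locally constant on $\dM^S$ and has weight two, so it vanishes there. Thus $\pot|_{U^0}$ is pulled back from $\dM^S\times\dn_S$. By Koszul duality again, $\MF(U^0/\dB_S,\pot)$ is obtained from $\Coh(Z^{\fix}/(\dB_S\times\GG_m))$ by extending scalars to $\fs^\circ$.

All these equivalences commute with weight twists and with functions on $\fs^\circ$. Applying $\otimes_{\Perf(B\GG_m)}\Perf(\CC)$ finishes the proof.
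\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $s=1$, Theorem \ref{thm:main} is Theorem \ref{thm:family} with $S=1$. In this case $\LL_1=\Phi^{-1}\circ u$, so part (2) follows from Theorem \ref{thm:iwahori}.

Now let $s$ be neat, and let $S$ be the Zariski closure of the group it generates. Then $\dG_s=\dG_S$ and $\dM^s=\dM^S$, so the source of $\LL_s$ is $\cT_S$. Say that a point $s'\in S(\CC)$ \emph{satisfies the theorem} if there is a $\CC$-linear fully faithful functor $\cT_S\to\cC_{s'}$ which is an equivalence when (G) holds.

The varieties $X=G\times^HV$ and $\dM$ are built from homomorphisms and representations of reductive groups, so they are defined over $\Qb$. In particular, $\cT_S$ is obtained by extension of scalars from a $\Qb$-linear category. Call a point of a $\Qb$-variety \emph{generic} if it lies on no proper closed $\Qb$-subvariety.

\begin{lem}\label{lem:generic}
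Every generic point $s'\in S(\CC)$ satisfies the theorem.
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of the fraction field of $\Lambda_S$, and let $\chi\in S(\Omega)$ be the tautological point. Extend scalars to $\Omega$ in Theorem \ref{thm:family}. By Lemma \ref{lem:gens} and Proposition \ref{prop:knorrer}, we get a fully faithful functor $\cT_S\otimes_\CC\Omega\to\cC_\chi$. It is an equivalence under (G).

The points $\chi$ and $s'$ embed the function field $\Qb(S)$ in $\Omega$ and in $\CC$. Both fields are algebraically closed, with transcendence degree the continuum over $\Qb(S)$. So there is a $\Qb$-isomorphism $\Omega\simeq\CC$ taking $\chi$ to $s'$. Transport the coefficients along it.
\end{proof}

Write $\mathbf e(\xi)=\exp(2\pi i\xi)$ for $\xi\in\fs$, and give $\fs=X_*(S)\otimes\CC$ its standard $\Qb$-structure. Let $\sigma\in\Aut(\CC/\Qb)$. Applying $\sigma$ to the coefficients of constructible sheaves, and to the ground field of algebraic $\cD$-modules, gives respectively
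\[
\cC_{s'}\otimes_{\CC,\sigma}\CC\simeq\cC_{\sigma(s')},\qquad
\cC_{\mathbf e(\xi)}\otimes_{\CC,\sigma}\CC\simeq\cC_{\mathbf e(\sigma\xi)} .
\]
Consider the equivalence relation on $\fs$ generated by
\[
\xi\sim\sigma\xi,\qquad\text{and}\qquad \xi\sim\xi'\ \text{ if }\ \mathbf e(\xi')=\sigma(\mathbf e(\xi)).
\]
Whether $\mathbf e(\xi)$ satisfies the theorem depends only on the class of $\xi$. So does the property that $\mathbf e(\xi)$ generates a dense subgroup of $S$, since this says that $1$ and the coordinates of $\xi$ are linearly independent over $\mathbb Q$.

Let $\Xi$ be the class of a logarithm of $s$. By Lemma \ref{lem:generic}, it remains to show that $\mathbf e(\Xi)$ contains a generic point of $S$. We use the following consequence of the Ax--Lindemann and Gelfond--Schneider theorems.

\begin{thm}[{\cite[\S4]{BW}; compare \cite{Sim}}]\label{thm:BW}
Let $Y\subset\fs$ and $Y'\subset S$ be irreducible closed subvarieties defined over $\Qb$. If $\dim Y=\dim Y'$ and $\mathbf e(Y)\subset Y'$, then $Y'$ is a torsion translate of a subtorus.
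\end{thm}

Choose $\xi\in\Xi$ whose coordinates have maximal transcendence degree $d$. Let $Y$ be the $\Qb$-Zariski closure of $\xi$, and $Y'$ that of $\mathbf e(Y)$. Both are irreducible, and $\dim Y'\geq\dim Y=d$.

The generic points of $Y$ are conjugate to $\xi$, so they lie in $\Xi$. By the Baire category theorem, one of them maps to a generic point of $Y'$. Hence all logarithms of generic points of $Y'$ lie in $\Xi$.

Lift a small open piece of the smooth locus of $Y'$ to a complex submanifold of $\fs$. By Baire again, this submanifold has a point that maps to a generic point of $Y'$ and lies on no $\Qb$-subvariety of dimension less than $\dim Y'$. That point is in $\Xi$, so $\dim Y'\leq d$.

By Theorem \ref{thm:BW}, $Y'$ is a torsion translate of a subtorus. It contains $\mathbf e(\xi)$, which generates a dense subgroup of the connected group $S$. So $Y'=S$, and $\mathbf e(\Xi)$ contains a generic point of $S$. This completes the proof of Theorem \ref{thm:main}. \qed

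\section{A case study: Rankin--Selberg periods}\label{sec:RS}

Let $G=\GL_{n-1}\times\GL_n$ and $X_n=G/\GL_{n-1}$. Then $\dM=T^*\Hom(\CC^{n-1},\CC^n)$, with all linear functions in weight one, and Conjecture \ref{conj:unr} holds by \cite{BFGT}. For $a,b\geq0$ put
\[
\cT_{a,b}=\Coh\big(\sh(\tg_{a,b}^*(2)\times_{\dg_{a,b}^*(2)}T^*\Hom(\CC^a,\CC^b))/(\GL_a\times\GL_b)\big),
\]
where $\dg_{a,b}=\mathfrak{gl}_a\oplus\mathfrak{gl}_b$.

\begin{cor}
Let $s=(s',s'')$ be neat. For $z\in\CC^\times$, let $a_z$ and $b_z$ be the multiplicities of $z$ as an eigenvalue of $s'$ and of $s''$. Then
\[
\cD_c((I,s)\bs LX_n)\simeq\bigotimes_z\cT_{a_z,b_z}.
\]
\end{cor}

\begin{proof}
We have $\dG_s=\prod_z\GL_{a_z}\times\GL_{b_z}$ and $\dM^s=\prod_zT^*\Hom(\CC^{a_z},\CC^{b_z})$. Apply Theorem \ref{thm:main} and the K\"unneth formula for coherent sheaves.
\end{proof}

For example, suppose that $a_1=m-1$ and $b_1=m$ with $m\geq2$, and that the other $2(n-m)$ eigenvalues are pairwise distinct. Since $\cT_{1,0}=\cT_{0,1}=\Perf(B\GG_m)$, the corollary for $X_n$ and for $X_m$ gives
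\[
\cD_c((I,s)\bs LX_n)\simeq\cD_c(I\bs LX_m)\otimes\Perf\big(B\GG_m^{2(n-m)}\big).
\]
This is an endoscopic equivalence for periods. Up to a factor of representations of a torus, a twisted category on one spherical variety is the untwisted category on a smaller one.

\end{document}
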